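\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exe}{Example}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}

\title{Looking-backward probabilities for Gibbs-type partitions\\
by deletion of marked blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Looking-backward species sampling problems ask how many of the species in an
initial sample will be seen again, and how often, in an additional sample. For
Gibbs-type exchangeable random partitions, Bacallado, Favaro and Trippa
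(\textit{Bernoulli} \textbf{21} (2015) 1--37) found all the factorial moments of
these counts, both when the initial frequencies are known and when only the
number of species is known. Their derivation was shortened by Cerquetti, who
averaged the first set of formulae against marginals of multivariate Gibbs
distributions to obtain the second. We prove both sets at once, directly from the
definition of a Gibbs-type partition. The proof marks some blocks, deletes them,
and counts what remains by inserting one point at a time. It needs no marginal
distribution, no convolution identity and no earlier conditional formula, and it
covers every value $\sigma<1$ of the discount parameter.
\end{abstract}

\section{Introduction}

Let $(X_i)_{i\ge1}$ be an exchangeable sequence with values in a Polish space. By
de Finetti's theorem, its terms are conditionally independent with a common
distribution $\tilde P$, and the law of the random probability measure $\tilde P$
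plays the role of a prior in Bayesian nonparametrics. We are concerned with the
case in which $\tilde P$ is discrete with probability one.

Grouping the indexes of equal observations in $(X_1,\ldots,X_n)$ then gives a
random partition $\Pi_n$ of $[n]=\{1,\ldots,n\}$, with $K_n$ blocks of sizes
$\mathbf N_n=(N_1,\ldots,N_{K_n})$. The probability of any value of $\Pi_n$ is a
symmetric function of the block sizes, the exchangeable partition probability
function (EPPF) of \cite{Pit95}. See \cite{Pit06} for the general theory. In
applications to ecology and genetics the blocks stand for species and their sizes
for species frequencies, and we use this language freely.

Gibbs-type partitions, characterized in \cite{Gne06}, have an EPPF of product
form. This makes it possible to predict features of an additional sample
$(X_{n+1},\ldots,X_{n+m})$ from the initial one. We refer to \cite{Lij07,Lij08}
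for the \emph{new} species, which are absent from the initial sample, and to
\cite{Fav13} for frequency counts in the enlarged sample. Questions about the
\emph{old} species, which are present in the initial sample, were raised in
\cite{Lij08} and are called \emph{looking-backward}. The two main theorems of
Bacallado, Favaro and Trippa \cite{Bac15} give the conditional factorial moments of
\begin{enumerate}
\item[(i)] the number of old species that occur in the additional sample;
\item[(ii)] the number of old species that occur there exactly $l$ times.
\end{enumerate}
Each is treated under \emph{complete} information, meaning that $K_n$ and
$\mathbf N_n$ are given, and under \emph{incomplete} information, meaning that only
$K_n$ is given.

In \cite{Bac15} the formulae for complete information are drawn from Theorem~1 of
\cite{Fav13}. They are then averaged over the frequencies by a recursive
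evaluation of nested sums, which takes several pages for each theorem. The
shortest derivation known to us is that of Cerquetti \cite{Cer13b}. It also takes
the formulae for complete information as its input. It averages them using the
joint law of $r$ frequencies given $K_n$, from \cite{Cer13a}, changes the
parameter of that law, and computes the distribution of the sum of the $r$
frequencies under the new parameter. Problem (i) is then reduced to (ii) through
noncentral Lah numbers. The input is itself the result of a computation. In
Section~4 of \cite{Cer13a}, for instance, one starts from the joint law of the
additional counts of all the old species and sums out variables with a
multinomial theorem and a convolution identity for generalized Stirling numbers.

The present paper replaces this chain by a single count. A factorial moment counts
the ways of marking $r$ old species that are each re-observed $l$ times. If the
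marked blocks are deleted from $\Pi_{n+m}$, what is left is an \emph{unconstrained}
extension of the unmarked old blocks, and the total weight of such extensions is
a generalized Stirling number. Fixing $\Pi_n$ gives the formula for complete
information. Letting $\Pi_n$ vary gives the formula for incomplete information,
with no further computation, because the marked and the unmarked old blocks then
vary independently on complementary sets. The only property of Stirling numbers
that we use is their definition.

The formulae are those of \cite{Bac15}, and our contribution is the proof. We keep
three elementary ideas from \cite{Cer13b}: the normalization by Stirling numbers,
which allows $\sigma=0$; the second factorization in \eqref{eq:factor}; and the
reduction of (i) to the case $l=0$ of (ii), which \cite{Bac15} also uses under
complete information. Section~\ref{sec2} sets up the notation and states a
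classical counting lemma. Section~\ref{sec3} contains the deletion identity, the
two theorems and their extension to almost-complete information.
Section~\ref{sec4} works through a small example. All proofs are in the Appendix,
where Sections~\ref{appA} and~\ref{appB} form a self-contained proof of the two
theorems.

\section{Preliminaries and main definitions}\label{sec2}

Write $(x)_{k\uparrow h}=\prod_{i=0}^{k-1}(x+ih)$, and abbreviate the rising and
falling factorials as $(x)_k=(x)_{k\uparrow1}$ and
$(x)_{k\downarrow}=(x)_{k\uparrow(-1)}$. A partition $\pi$ of a finite set is
regarded as the set of its blocks, so $|\pi|$ is the number of blocks. For real
$\sigma$, its \emph{weight} is
\[
w_\sigma(\pi)=\prod_{B\in\pi}(1-\sigma)_{|B|-1}.
\]
The empty set has exactly one partition, with no blocks and weight $1$.

\begin{defi}
The sequence $(\Pi_n)_{n\ge1}$ is of Gibbs type if there are $\sigma<1$ and
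nonnegative numbers $V_{n,j}$ such that
\begin{equation}\label{eq:gibbs}
\P[\Pi_n=\pi]=V_{n,|\pi|}\,w_\sigma(\pi)
\end{equation}
for every $n\geq 1$ and every partition $\pi$ of $[n]$.
\end{defi}

The numbers $V_{n,j}$ necessarily satisfy $V_{1,1}=1$ and
$V_{n,j}=V_{n+1,j+1}+(n-j\sigma)V_{n+1,j}$, but we shall not need this recursion.

\begin{exe}\label{exe:ep}
The Ewens--Pitman sampling model \cite{Pit95}, with $0\le\sigma<1$ and
$\theta>-\sigma$, corresponds to
$V_{n,j}=(\theta+\sigma)_{(j-1)\uparrow\sigma}/(\theta+1)_{n-1}$.
\end{exe}

For any real $\sigma$, the polynomials $(x)_{k\uparrow\sigma}$, $k\ge0$, are monic
of degree $k$ and hence form a basis. The generalized Stirling numbers
$\St_\sigma(q,k;\gamma)$ (see \cite{Hsu98}) are defined by the expansion
\begin{equation}\label{eq:stirling}
(x+\gamma)_q=\sum_{k=0}^{q}\St_\sigma(q,k;\gamma)\,(x)_{k\uparrow\sigma}.
\end{equation}
They are zero for $k<0$ and for $k>q$, and we put
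$\St_\sigma(q,k)=\St_\sigma(q,k;0)$. The results of \cite{Bac15} are written with
the generalized factorial coefficients of \cite{Cha05}, defined by
$(\sigma t-\gamma)_q=\sum_k\Cf(q,k;\sigma,\gamma)(t)_k$ and
$\Cf(q,k;\sigma)=\Cf(q,k;\sigma,0)$. Setting $x=\sigma t$ in \eqref{eq:stirling}
shows that
\begin{equation}\label{eq:dictionary}
\Cf(q,k;\sigma,-\gamma)=\sigma^k\,\St_\sigma(q,k;\gamma).
\end{equation}

Let $\rho$ be a partition of a set $D$. A partition $\rho'$ of a larger set is an
\emph{extension} of $\rho$ if the nonempty sets $B\cap D$, $B\in\rho'$, are the
blocks of $\rho$.

\begin{lem}\label{lem:ext}
Let $\sigma$ be real, and let $\rho$ be a partition of $a\ge0$ points into $b$
blocks. The extensions of $\rho$ to $q$ further points that have $b+k$ blocks have
total weight
\[
w_\sigma(\rho)\,\St_\sigma(q,k;a-b\sigma).
\]
In particular, taking $a=b=0$, the partitions of $q$ points into $k$ blocks have
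total weight $\St_\sigma(q,k)$.
\end{lem}

This lemma is known. It is the combinatorial content of the law of the number of
new species in \cite{Lij07}, and its special case can be found in
\cite{Gne06,Pit06}. The short proof in the Appendix is the Chinese restaurant
construction of Dubins and Pitman \cite[Chapter~3]{Pit06}, read as an identity
between polynomials. Together with \eqref{eq:gibbs}, the special case gives
\begin{equation}\label{eq:Kn}
\P[K_n=j]=V_{n,j}\,\St_\sigma(n,j).
\end{equation}

\section{Two looking-backward probabilities}\label{sec3}

From now on $(\Pi_n)_{n\ge1}$ is of Gibbs type, and we fix $n,m\ge1$ and
$j\in[n]$ with $V_{n,j}>0$. Let $S_i$ be the number of times that the $i$th old
species occurs among $X_{n+1},\ldots,X_{n+m}$. The statistics in (i) and (ii) are
\[
R_m=\sum_{i=1}^{K_n}\one_{\{S_i>0\}},\qquad
R_{l,m}=\sum_{i=1}^{K_n}\one_{\{S_i=l\}}.
\]
For positive integers $\mathbf n=(n_1,\ldots,n_j)$ with sum $n$, and for
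$c\subseteq[j]$, we write $n_c=\sum_{i\in c}n_i$. All the formulae below involve
the numbers $V_{n,j}$ only through
\begin{equation}\label{eq:G}
G_{l,r}(s)=\frac{m!}{(l!)^r(m-rl)!}\sum_{k=0}^{m-rl}\frac{V_{n+m,j+k}}{V_{n,j}}\,
\St_\sigma\bigl(m-rl,k;\,n-s-(j-r)\sigma\bigr),
\end{equation}
where $l,r\ge0$ and $G_{l,r}(s)=0$ if $rl>m$. Both theorems follow from the next
identity.

\begin{lem}\label{lem:del}
Let $\pi$ be a partition of $[n]$ into $j$ blocks. Let $\alpha\subseteq\pi$ consist
of $r\ge0$ of these blocks, containing $s$ points in all, and let $l\ge0$. The
probability that $\Pi_n=\pi$ and that every species in $\alpha$ occurs exactly $l$
times in the additional sample is
\begin{equation}\label{eq:del}
V_{n,j}\,G_{l,r}(s)\,w_\sigma(\pi\setminus\alpha)
\prod_{B\in\alpha}(1-\sigma)_{|B|+l-1}.
\end{equation}
\end{lem}

After division by $\P[\Pi_n=\pi]$, this is a case of the marginal law obtained in
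Section~4 of \cite{Cer13a}. We prove it by deleting the blocks that contain those
of $\alpha$, so that no variables have to be summed out. We leave it undivided
because in this form the sum over $\pi$ factorizes.

\subsection{Probabilities of re-observing old species}\label{sub1}

The first result is Theorem~1 of \cite{Bac15}.

\begin{thm}\label{thm1}
For every integer $r\ge1$,
\begin{equation}\label{eq:t1a}
\E[(R_m)_{r\downarrow}\mid K_n=j,\mathbf N_n=\mathbf n]
=r!\sum_{v=0}^{\min(r,j)}(-1)^v\binom{j-v}{r-v}
\sum_{c\subseteq[j],\,|c|=v}G_{0,v}(n_c)
\end{equation}
and
\begin{multline}\label{eq:t1b}
\E[(R_m)_{r\downarrow}\mid K_n=j]
=\frac{r!}{\St_\sigma(n,j)}\sum_{v=0}^{\min(r,j)}(-1)^v\binom{j-v}{r-v}\\
\times\sum_{s=0}^{n}\binom ns\St_\sigma(s,v)\,\St_\sigma(n-s,j-v)\,G_{0,v}(s).
\end{multline}
\end{thm}

The terms of the last sum vanish unless $v\le s\le n-(j-v)$. For $\sigma\ne0$,
substituting \eqref{eq:dictionary} turns \eqref{eq:t1a} and \eqref{eq:t1b} into
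equations (3.4) and (3.5) of \cite{Bac15}; the powers of $\sigma$ attached to the
three central coefficients in \eqref{eq:t1b} cancel. For $\sigma=0$ the formulae
hold as written, and no limit is required.

\subsection{Probabilities of re-observing old species with a certain
frequency}\label{sub2}

The second result is Theorem~2 of \cite{Bac15}, with the order $r=0$ included for
convenience.

\begin{thm}\label{thm2}
For all integers $0\le l\le m$ and $r\ge0$,
\begin{equation}\label{eq:t2a}
\E[(R_{l,m})_{r\downarrow}\mid K_n=j,\mathbf N_n=\mathbf n]
=r!\sum_{c\subseteq[j],\,|c|=r}G_{l,r}(n_c)\prod_{i\in c}(n_i-\sigma)_l
\end{equation}
and
\begin{equation}\label{eq:t2b}
\E[(R_{l,m})_{r\downarrow}\mid K_n=j]
=\frac{r!\,[(1-\sigma)_l]^r}{\St_\sigma(n,j)}
\sum_{s=0}^{n}\binom ns\St_{\sigma-l}(s,r)\,\St_\sigma(n-s,j-r)\,G_{l,r}(s).
\end{equation}
\end{thm}

Each factor in the last sum records one choice: the $s$ initial observations that
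belong to marked species, their partition, the partition of the other initial
observations, and the allocation of the additional sample. Only
$r\le s\le n-(j-r)$ contributes.

For $\sigma\neq0$, substituting \eqref{eq:dictionary} in \eqref{eq:t2a} gives
equation (3.12) of \cite{Bac15}. In \eqref{eq:t2b} it gives
\[
[(1-\sigma)_l]^r\,\frac{\St_{\sigma-l}(s,r)\,\St_\sigma(n-s,j-r)}{\St_\sigma(n,j)}
=\left[\frac{\sigma(1-\sigma)_l}{\sigma-l}\right]^r
\frac{\Cf(s,r;\sigma-l)\,\Cf(n-s,j-r;\sigma)}{\Cf(n,j;\sigma)}.
\]
The bracket on the right equals $-\sigma(1-\sigma)_{l-1}$, with the usual
convention $(1-\sigma)_{-1}=-1/\sigma$ when $l=0$. Thus \eqref{eq:t2b} is equation
(3.13) of \cite{Bac15}.

The case $r=1$ of the two theorems provides the Bayesian estimators of $R_m$ and
$R_{l,m}$ under quadratic loss. Since both statistics are at most $j$ on
$\{K_n=j\}$, the factorial moments also determine their conditional distributions.
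In the model of Example~\ref{exe:ep} the sum over $k$ disappears from all four
formulae.

\begin{prp}\label{prp:ep}
In the Ewens--Pitman sampling model, for $rl\le m$,
\[
G_{l,r}(s)=\frac{m!}{(l!)^r(m-rl)!}\,
\frac{(\theta+n-s+r\sigma)_{m-rl}}{(\theta+n)_m}.
\]
\end{prp}

\subsection{Conditioning on almost-complete information}\label{sub3}

Section~3.3 of \cite{Bac15} considers the intermediate case in which $K_n$ and
some of the frequencies are given. Here the labelling of the old species matters.
We take it to be uniformly random, independently of everything else given $K_n$,
which is the convention underlying Lemma~3.1 of \cite{Bac15}. By symmetry we may
suppose that the known frequencies are the first $p\le j$. The same count then
recovers the formula of \cite{Bac15} for this case.

\begin{prp}\label{prp:almost}
Suppose that the event $H=\{K_n=j,N_1=n_1,\ldots,N_p=n_p\}$ has positive
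probability, and put $n'=n-n_1-\cdots-n_p$. For $0\le l\le m$ and $r\ge0$,
\begin{multline*}
\E[(R_{l,m})_{r\downarrow}\mid H]
=\frac{r!}{\St_\sigma(n',j-p)}\sum_{v=0}^{r}[(1-\sigma)_l]^{r-v}
\sum_{c\subseteq[p],\,|c|=v}\ \prod_{i\in c}(n_i-\sigma)_l\\
\times\sum_{s=0}^{n'}\binom{n'}{s}\St_{\sigma-l}(s,r-v)\,
\St_\sigma(n'-s,j-p-r+v)\,G_{l,r}(n_c+s).
\end{multline*}
\end{prp}

The choices $p=j$ and $p=0$ give back \eqref{eq:t2a} and \eqref{eq:t2b}. The
factorial moments of $R_m$ given $H$ follow from the case $l=0$ through the
pointwise identity \eqref{eq:ie} below.

\section{A numerical illustration}\label{sec4}

Consider the Ewens--Pitman sampling model with $\sigma=1/2$ and $\theta=1$, and
take $n=4$, $j=2$, $m=2$ and $l=1$. Four partitions of $[4]$ have block sizes
$\{3,1\}$ and weight $3/4$, and three have block sizes $\{2,2\}$ and weight $1/4$.
Hence $\St_{1/2}(4,2)=15/4$, and the two patterns have conditional probabilities
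$4/5$ and $1/5$. Proposition~\ref{prp:ep} gives $G_{1,1}(s)=(11-2s)/30$ and
$G_{1,2}(4)=1/15$. Theorem~\ref{thm2} yields the following values.
\begin{center}
\begin{tabular}{lcc}
\hline
Information & Mean of $R_{1,2}$ & Mean of $(R_{1,2})_{2\downarrow}$\\
\hline
Frequencies $\{3,1\}$ & $17/30$ & $1/6$\\
Frequencies $\{2,2\}$ & $7/10$ & $3/10$\\
$K_4=2$ only & $89/150$ & $29/150$\\
\hline
\end{tabular}
\end{center}
The last row is computed from \eqref{eq:t2b}, using $\St_{-1/2}(s,1)=1,3/2,15/4$
for $s=1,2,3$ and $\St_{-1/2}(4,2)=87/4$. As it must, it equals the average of the
first two rows with weights $4/5$ and $1/5$.

\appendix
\section{Appendix}

\subsection{Proof of the result in Section~\ref{sec2}}\label{appA}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Let $x$ be an indeterminate, and give an extension $\rho'$ with $b+k$ blocks the
value $w_\sigma(\rho')\,(x)_{k\uparrow\sigma}$. Every extension is obtained exactly
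once by inserting the $q$ points in a fixed order. Suppose that $i$ of them have
been inserted and that there are now $b+k$ blocks. Putting the next point in a
block $B$ multiplies the value by $|B|-\sigma$, and making it a singleton
multiplies the value by $x+k\sigma$. These multipliers add up to
\[
\bigl(a+i-(b+k)\sigma\bigr)+(x+k\sigma)=x+a-b\sigma+i,
\]
whatever the earlier choices were. The values of all the extensions therefore add
up to $w_\sigma(\rho)\,(x+a-b\sigma)_q$. Expand this by \eqref{eq:stirling} and
compare the coefficients of $(x)_{k\uparrow\sigma}$.
\end{proof}

\subsection{Proofs of the results in Sections~\ref{sub1} and~\ref{sub2}}\label{appB}

\begin{proof}[Proof of Lemma~\ref{lem:del}]
If $rl>m$ the event is empty, so assume that $rl\le m$. The values of $\Pi_{n+m}$
in the event correspond bijectively to the following two successive choices.

First, attach $l$ of the points $n+1,\ldots,n+m$ to each block of $\alpha$, using
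no point twice. This can be done in $m!/((l!)^r(m-rl)!)$ ways, and the enlarged
blocks always have weight $\prod_{B\in\alpha}(1-\sigma)_{|B|+l-1}$.

Second, delete these $r$ blocks, and choose any extension of $\pi\setminus\alpha$
to the $m-rl$ unused points. The partition $\pi\setminus\alpha$ has $n-s$ points
and $j-r$ blocks. By Lemma~\ref{lem:ext}, its extensions with $k$ new blocks have
total weight
\[
w_\sigma(\pi\setminus\alpha)\,\St_\sigma\bigl(m-rl,k;\,n-s-(j-r)\sigma\bigr).
\]

The resulting partition of $[n+m]$ has $j+k$ blocks. By \eqref{eq:gibbs}, its
probability is $V_{n+m,j+k}$ times the product of the weights of its two parts.
Summing over $k$ gives \eqref{eq:del}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The number of sets of $r$ old species that each occur exactly $l$ times in the
additional sample is $(R_{l,m})_{r\downarrow}/r!$. So, for a partition $\pi$ of
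$[n]$ into $j$ blocks, Lemma~\ref{lem:del} gives
\begin{equation}\label{eq:master}
\E\bigl[(R_{l,m})_{r\downarrow}\one_{\{\Pi_n=\pi\}}\bigr]
=r!\,V_{n,j}\sum_{\alpha\subseteq\pi,\,|\alpha|=r}G_{l,r}(s_\alpha)\,
w_\sigma(\pi\setminus\alpha)\prod_{B\in\alpha}(1-\sigma)_{|B|+l-1},
\end{equation}
where $s_\alpha=\sum_{B\in\alpha}|B|$. Splitting each rising factorial after its
first $|B|-1$ factors, or after its first $l$ factors, we get
\begin{equation}\label{eq:factor}
\prod_{B\in\alpha}(1-\sigma)_{|B|+l-1}
=w_\sigma(\alpha)\prod_{B\in\alpha}(|B|-\sigma)_l
=[(1-\sigma)_l]^r\,w_{\sigma-l}(\alpha).
\end{equation}

For complete information, use the first factorization and divide
\eqref{eq:master} by
$\P[\Pi_n=\pi]=V_{n,j}w_\sigma(\alpha)w_\sigma(\pi\setminus\alpha)$. For every
$\pi$ with block sizes $\mathbf n$ the result is the right-hand side of
\eqref{eq:t2a}, which proves that formula.

For incomplete information, use the second factorization and sum
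\eqref{eq:master} over $\pi$. Choosing a pair $(\pi,\alpha)$ with $s_\alpha=s$
amounts to choosing an $s$-subset $A$ of $[n]$, a partition $\alpha$ of $A$ into
$r$ blocks, and a partition of $[n]\setminus A$ into $j-r$ blocks. By the special
case of Lemma~\ref{lem:ext},
\begin{equation}\label{eq:split}
\sum_{(\pi,\alpha):\,s_\alpha=s}w_{\sigma-l}(\alpha)\,w_\sigma(\pi\setminus\alpha)
=\binom ns\St_{\sigma-l}(s,r)\,\St_\sigma(n-s,j-r).
\end{equation}
Division by \eqref{eq:Kn} gives \eqref{eq:t2b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
On $\{K_n=j\}$, expanding the products gives
\begin{equation}\label{eq:ie}
\binom{R_m}{r}=\sum_{d\subseteq[j],\,|d|=r}\ \prod_{i\in d}\bigl(1-\one_{\{S_i=0\}}\bigr)
=\sum_{v=0}^{\min(r,j)}(-1)^v\binom{j-v}{r-v}\binom{R_{0,m}}{v},
\end{equation}
because a $v$-subset of $[j]$ lies in $\binom{j-v}{r-v}$ of the sets $d$. Multiply
by $r!$, take either conditional expectation, and apply Theorem~\ref{thm2} with
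$l=0$ to each term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:ep}]
Here $V_{n+m,j+k}/V_{n,j}=(\theta+j\sigma)_{k\uparrow\sigma}/(\theta+n)_m$. The sum
in \eqref{eq:G} is therefore evaluated by \eqref{eq:stirling} with
$x=\theta+j\sigma$.
\end{proof}

\subsection{Proof of the result in Section~\ref{sub3}}

\begin{proof}[Proof of Proposition~\ref{prp:almost}]
Condition further on the blocks $B_1,\ldots,B_p$ that carry the first $p$ labels.
Given $\Pi_{n+m}$, with $K_n=j$, this assignment of labels has probability
$1/(j)_{p\downarrow}$ if $B_1,\ldots,B_p$ are blocks of $\Pi_n$, and zero otherwise.
We are thus conditioning $\Pi_{n+m}$ on the event
$\{K_n=j,\ B_1,\ldots,B_p\in\Pi_n\}$. By Lemma~\ref{lem:ext}, its probability is
\begin{equation}\label{eq:denominator}
V_{n,j}\,\St_\sigma(n',j-p)\prod_{i=1}^p(1-\sigma)_{n_i-1}.
\end{equation}
Sum \eqref{eq:master} over the partitions $\pi$ in this event, grouping the terms by
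$c=\{i:B_i\in\alpha\}$, and put $v=|c|$. By the first factorization in
\eqref{eq:factor}, the blocks $B_1,\ldots,B_p$ contribute
$\prod_{i=1}^p(1-\sigma)_{n_i-1}\prod_{i\in c}(n_i-\sigma)_l$. The other blocks
form an arbitrary partition of $n'$ points into $j-p$ blocks, of which $r-v$ are
marked. Apply to them the second factorization and \eqref{eq:split}, with
$(n',j-p,r-v)$ in place of $(n,j,r)$. If their marked blocks contain $s$ points,
then $s_\alpha=n_c+s$. Division by \eqref{eq:denominator} gives the stated
expression. It depends on $B_1,\ldots,B_p$ only through their sizes, so it is also
the conditional expectation given $H$.
\end{proof}

\end{document}
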